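\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,tikz}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathsf L}
\newcommand{\Lref}{\mathsf L^{\rm ref}}
\newcommand{\Dref}{\Delta^{\rm ref}}
\newcommand{\pp}{\mathsf p}
\newcommand{\Dir}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
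\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The slow site and a nonlinear Robin condition]{The Slow Site Exclusion Process\\ and a Nonlinear Robin Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the symmetric exclusion process with a slow site: every jump has rate one, except the jumps out of the origin, which have rate $g(n)$. Franco, Gon\c calves and Sch\"utz found its scaling limits for $g(n)=1+o(1)$ and for $g(n)=cn^{-\beta}$ with $\beta>1$, and left the range $\beta\in[0,1]$ open. We prove the hydrodynamic limit and the equilibrium fluctuations for every bounded $g$ such that $ng(n)\to\alpha\in[0,\infty]$. If $\alpha=\infty$, the defect disappears. If $\alpha=0$, it blocks the passage of mass. In the critical case $\alpha\in(0,\infty)$, the limit is the heat equation with a \emph{nonlinear} Robin boundary condition, whose coefficient we express through the local time of the reflected exclusion process. This coefficient diverges logarithmically at low density, so no linear Robin condition describes the limit.
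\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A basic question about conservative particle systems is what remains of a microscopic defect after diffusive rescaling. For the symmetric exclusion process with a \emph{slow bond} the answer is known. A bond of rate $cn^{-\beta}$ disappears if $\beta<1$, disconnects the system if $\beta>1$, and creates a linear Robin boundary condition if $\beta=1$, see \cite{fgn1,fgn2}. The linearity reflects self-duality: the mean density evolves as the law of a single walk. Erhard, Franco and da Silva \cite{EFS} proved that at $\beta=1$ this walk converges to the snapping out Brownian motion of Lejay \cite{Lejay}.

This paper deals with the exclusion process with a \emph{slow site}, introduced by Franco, Gon\c calves and Sch\"utz \cite{FGS}. Particles enter the origin at rate one and leave it at rate $g(n)$, see Figure~\ref{fig1}. The process is reversible, but it is not self-dual and the currents at the defect are not gradients.

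\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=1.2]
\draw (-2.8,0)--(2.8,0);
\foreach \x in {-2,-1,1,2} \filldraw[fill=white] (\x,0) circle (0.18);
\shade[ball color=black] (0,0) circle (0.18);
\foreach \x/\r in {-2/1,-1/1,0/g(n),1/1}
 \draw[thick,->] (\x+0.1,0.25) to[bend left=60] node[above]{$\r$} (\x+0.9,0.25);
\foreach \x/\r in {-1/1,0/g(n),1/1,2/1}
 \draw[thick,->] (\x-0.1,-0.25) to[bend left=60] node[below]{$\r$} (\x-0.9,-0.25);
\end{tikzpicture}
\caption{Jump rates around the slow site (in black). Jumps to occupied sites are suppressed.}\label{fig1}
\end{figure}

In \cite{FGS} the hydrodynamic limit and the equilibrium fluctuations were obtained for $g(n)=1+o(1)$ and for $g(n)=cn^{-\beta}$ with $\beta>1$. The range $\beta\in[0,1]$ was left open, with a conjecture based on a comparison with neighbouring slow bonds. At $\beta=1$ that comparison suggests a linear Robin condition, since two slow bonds in series give the coefficient $c/2$. The critical case is still described as a difficult open problem in the recent work \cite{FFG}, which treats a trap of unlimited capacity.

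We solve the problem here in the whole range, both for the hydrodynamic limit and for the equilibrium fluctuations. If $\beta<1$, the slow site has no macroscopic effect. If $\beta=1$, the current through the origin is
\[
c\,K\big(\rho(0^-),\rho(0^+)\big)\,\big[\rho(0^-)-\rho(0^+)\big]\,,
\]
where the \emph{permeability} $K$, defined in \eqref{K}, is not constant. It equals $1/2$ only when both densities are one, and it is unbounded near the vacuum. Nonlinear Robin conditions are known to arise from slow reservoirs with a prescribed local mechanism \cite{DPTV,EGN}. There the flux is the Bernoulli average of the given rates. In our case it is not: it depends on the whole evolution of the system while the trap is empty.

The approach comes from \cite{EFS}. In that paper a test function is split into its even and odd parts. The even part does not feel the slow bond, and the odd part is represented by a Feynman--Kac formula involving the local time of the reflected walk. For the slow site the even part is again free, but the odd part satisfies no closed equation. We therefore apply the Feynman--Kac formula to the entire \emph{reflected exclusion process}, weighted by its local times at the two neighbours of the origin. The resulting function is an exact corrector, of the kind that the non-gradient method \cite[Chapter 7]{kl} provides only approximately. It turns the singular current at the defect into a bounded and almost local function, whose mean can be computed by time reversal. The local time functional we need is the survival probability of a target in the exclusion process, whose large time behaviour is studied in the physics literature \cite{GMMSB,MVK}; those results are not used here.

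The paper is arranged as follows. Section~\ref{s2} contains the definitions and the results. Section~\ref{s3} studies local times and the permeability, and Section~\ref{s4} constructs the corrector. The hydrodynamic limit is proved in Section~\ref{s5} and the fluctuations in Section~\ref{s6}. Standard estimates are collected in Appendix~\ref{appA}.

\section{Statement of results}\label{s2}

\textbf{Notation:} we fix a time horizon $T>0$ and identify configurations with their sets of occupied sites. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$. The constant may depend on $T$, the sequence $g$, the test function and the equilibrium density, but not on $n$ or on the sizes $N$ and $R$ used below.\medskip

Throughout, $g=g(n)$ is a bounded sequence of positive numbers such that
\begin{equation}\label{alpha}
\lim_{n\to\infty} n\,g(n)\;=\;\alpha\in[0,\infty]\,.
\end{equation}
For $g(n)=cn^{-\beta}$, the cases $\beta\in[0,1)$, $\beta=1$ and $\beta>1$ give $\alpha=\infty$, $\alpha=c$ and $\alpha=0$, respectively. The \emph{exclusion process with a slow site}, on $\T_N=\Z/N\Z$ or on $\Z$, has generator
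\[
\LL f(\eta)\;=\;\sum_{x,y:\,|x-y|=1} r(x)\,\eta(x)(1-\eta(y))\big[f(\eta^{x,y})-f(\eta)\big]\,,
\]
where $r(0)=g$, $r(x)=1$ for $x\neq0$, and $\eta^{x,y}$ is obtained by exchanging $\eta(x)$ and $\eta(y)$. We denote by $\eta_t$ the process with generator $n^2\LL$. For $p\in(0,1)$, the product measure $\nu_p$ with density $p$ off the origin and density $p/(p+g(1-p))$ at the origin is reversible.

The \emph{reflected exclusion process} $\zeta_t$ on $\{1,2,\ldots\}$ exchanges the contents of $x$ and $x+1$ at rate one, for each $x\ge1$. It is not speeded up. Its local time at the boundary is $\ell_t=\int_0^t\zeta_s(1)\,ds$. For $a\in[0,1]$, start it with $\zeta_0(1)=1$ and with independent Bernoulli$(a)$ variables at the other sites, and set $G_a(t)=\E[e^{-\ell_t}]$. Define
\begin{equation}\label{K}
K(a,b)\;=\;\int_0^\infty G_a(t)\,G_b(t)\,dt\,,\qquad J(a,b)\;=\;(a-b)\,K(a,b)\,,
\end{equation}
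with the convention $J(0,0)=0$.

\begin{proposition}\label{propK}
The function $K$ is finite and continuous on $[0,1]^2\setminus\{(0,0)\}$. It satisfies $K(1,1)=1/2$, $K>1/2$ elsewhere, and
\begin{equation}\label{logK}
K(a,b)\;=\;\frac2\pi\log\frac1{a+b}+O(1)
\end{equation}
uniformly. The function $J$ is continuous on $[0,1]^2$, nondecreasing in $a$ and nonincreasing in $b$.
\end{proposition}

As in \cite{FGS}, the hydrodynamic limit is stated on $\T_n$ and the fluctuations on $\Z$. We cut the continuous torus at the origin, so that the points $0$ and $1$ of $[0,1]$ stand for $0^+$ and $0^-$. For $\alpha<\infty$ and a measurable profile $\gamma:[0,1]\to[0,1]$, consider the equation
\begin{equation}\label{pde}
\begin{cases}
\p_t\rho(t,u)=\p_u^2\rho(t,u)\,, & u\in(0,1)\,,\\
-\p_u\rho(t,0)=-\p_u\rho(t,1)=\alpha\,J\big(\rho(t,1),\rho(t,0)\big)\,, & t>0\,,\\
\rho(0,u)=\gamma(u)\,.
\end{cases}
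\end{equation}
Let $\pp_t(u,v)=1+2\sum_{j\ge1}e^{-\pi^2j^2t}\cos(j\pi u)\cos(j\pi v)$ be the Neumann heat kernel. For a Lipschitz function $Q$ on $[0,T]$ with $Q_0=0$, put
\begin{equation}\label{duhamel}
\rho^Q(t,u)\;=\;\int_0^1\pp_t(u,v)\gamma(v)\,dv+\int_0^t\big[\pp_{t-s}(u,0)-\pp_{t-s}(u,1)\big]\,dQ_s\,.
\end{equation}
This is Duhamel's formula for the heat equation with integrated current $Q$ through the origin. Since $\pp_t\lesssim 1+t^{-1/2}$, the function $\rho^Q$ is bounded and continuous on $(0,T]\times[0,1]$.

\begin{definition}
A solution of \eqref{pde} is a continuous function $\rho:(0,T]\times[0,1]\to[0,1]$ such that $\rho=\rho^Q$ for $Q_t=\alpha\int_0^tJ(\rho(s,1),\rho(s,0))\,ds$.
\end{definition}

Write $\la\pi^n_t,H\ra=\frac1n\sum_{x=0}^{n-1}H(\frac xn)\eta_t(x)$. Our main result is the following.

\begin{theorem}[Hydrodynamic limit]\label{thmH}
Consider the process on $\T_n$, and assume that $\la\pi^n_0,H\ra\to\int_0^1\gamma H\,du$ in probability for every $H\in C[0,1]$. Then, for every such $H$,
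\[
\sup_{0<t\le T}\Big|\la\pi^n_t,H\ra-\int_0^1\rho(t,u)H(u)\,du\Big|\;\longrightarrow\;0
\]
in probability, where $\rho$ starts from $\gamma$ and is:
\begin{itemize}
\item for $\alpha=\infty$, the solution of the heat equation with periodic boundary conditions;
\item for $\alpha\in(0,\infty)$, the unique solution of \eqref{pde};
\item for $\alpha=0$, the solution of the heat equation with Neumann boundary conditions.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha\in(0,\infty)$, and let $\gamma\in C[0,1]$ satisfy $\gamma(0)\ne\gamma(1)$. If the limit $\rho$ solves the linear Robin problem, with $\kappa(a-b)$ in place of $\alpha J(a,b)$, then $\kappa=\alpha K(\gamma(1),\gamma(0))$. In particular $\kappa=\alpha/2$ fails for every such $\gamma$, and no constant $\kappa$ works for all of them.
\end{corollary}

We turn to the fluctuations. Fix $p\in(0,1)$ and set $\chi=p(1-p)$. For a function on $(-\infty,0^-]\cup[0^+,\infty)$, write $[H]=H(0^+)-H(0^-)$. Following \cite{fgn2}, for $\kappa\in[0,\infty)$ let $\cS_\kappa$ be the space of functions that are smooth on both closed half-lines, decay rapidly together with all their derivatives, and satisfy
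\begin{equation}\label{bc}
H^{(2j+1)}(0^+)\;=\;H^{(2j+1)}(0^-)\;=\;\kappa\,[H^{(2j)}]\,,\qquad\forall\, j\ge0\,.
\end{equation}
It carries the Schwartz seminorms of the two half-lines. Let $\cS_\infty$ be the usual Schwartz space. Put $\mathcal E_\kappa(H)=\int_{\R\setminus\{0\}}(H')^2\,du+\kappa[H]^2$, omitting the last term if $\kappa=\infty$.

The \emph{Ornstein--Uhlenbeck process of parameter $\kappa$} is the continuous $\cS_\kappa'$-valued process $\Y$ such that $\Y_0$ is a white noise of variance $\chi$ and, for each $H\in\cS_\kappa$,
\begin{equation}\label{MP}
\Y_t(H)-\Y_0(H)-\int_0^t\Y_s(H'')\,ds
\end{equation}
is a martingale in the filtration of $\Y$, with quadratic variation $2\chi t\,\mathcal E_\kappa(H)$. These properties determine its law, see Lemma~\ref{lemOU}.

\begin{theorem}[Equilibrium fluctuations]\label{thmF}
Consider the process on $\Z$ starting from $\nu_p$, and let $\kappa=\alpha K(p,p)\in[0,\infty]$. Then
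\[
\Y^n_t(H)\;=\;\frac1{\sqrt n}\sum_{x\ne0}H\big(\tfrac xn\big)\big(\eta_t(x)-p\big)
\]
converges in distribution, in the Skorohod space $\mathscr D([0,T],\cS'_\kappa)$, to the Ornstein--Uhlenbeck process of parameter $\kappa$.
\end{theorem}

Let us explain why the permeability depends on the density. The origin is occupied almost all the time. When its particle escapes to the right, the two sides race to fill the vacancy, and mass crosses the origin only if the left side wins. At density close to one the race is a fair coin, which gives $K=1/2$. At low density $a$, the escaped particle is still away at time $t$ with probability of order $t^{-1/2}$, and particles from the left arrive at a rate of order $at^{-1/2}$. The race lasts at most a time of order $a^{-2}$, and integrating $1/t$ up to that time gives the logarithm in \eqref{logK}.

\begin{remark}\rm
The case $\alpha=0$ is essentially that of \cite{FGS}, where the initial law is a product measure and $\gamma$ is bounded away from zero. The case $\alpha=\infty$ was known only for $g(n)=1+o(1)$. We do not address fluctuations out of equilibrium.
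\end{remark}

\section{Local times}\label{s3}

\subsection{One half-line}
Let $X$ be the random walk on $\Z$ that jumps to each neighbour at rate one. For $x\ge1$, let $v_t(x)$ be the probability that $X$, starting from $x$, does not visit $0$ up to time $t$. The reflection principle gives $v_t(x)=\PP_0[-x<X_t\le x]$. Hence, by the local central limit theorem,
\begin{equation}\label{v}
v_t(x)\;\lesssim\;\frac{x}{\sqrt t}\,,\qquad v_t(1)\;=\;\frac{1+O(1/t)}{\sqrt{\pi t}}\quad\text{for }t\ge1\,.
\end{equation}
The kernel of the killed walk is symmetric and killing occurs at rate one from site $1$, so
\[
m_t\;:=\;\sum_{x\ge1}\big(1-v_t(x)\big)\;=\;\int_0^tv_s(1)\,ds\,.
\]
We denote by $\Lref$ the generator of the reflected exclusion process and by $\Dref$ that of a single reflected walk. The next bound is a version with killing of Liggett's comparison inequality \cite[Proposition VIII.1.7]{Liggett}.

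\begin{lemma}\label{lemprod}
For every $\xi\subset\{1,2,\ldots\}$ we have $\E_\xi[e^{-\ell_t}]\le\prod_{x\in\xi}v_t(x)$.
\end{lemma}
\begin{proof}
Removing particles decreases $\ell_t$, so we may assume that $\xi$ is finite. Let $F_t(\xi)$ be the product above. Since $\p_tv_t(x)=\Dref v_t(x)-\mathbf 1_{\{x=1\}}v_t(x)$,
\[
\big(\p_t-\Lref+\xi(1)\big)F_t(\xi)=\sum_{x:\,x,x+1\in\xi}\big(v_t(x+1)-v_t(x)\big)^2F_t\big(\xi\setminus\{x,x+1\}\big)\;\ge\;0\,.
\]
Thus $s\mapsto F_{t-s}(\zeta_s)e^{-\ell_s}$ is a supermartingale. As $F_0=1$, the claim follows.
\end{proof}

Let $S_a(t)=\E[e^{-\ell_t}]$ when all sites start with independent Bernoulli$(a)$ variables. This initial law is reversible, and $\ell_t$ is unchanged by reversing time on $[0,t]$. Therefore
\begin{equation}\label{reversal}
-S_a'(t)\;=\;\E\big[\zeta_t(1)e^{-\ell_t}\big]\;=\;\E\big[\zeta_0(1)e^{-\ell_t}\big]\;=\;a\,G_a(t)\,.
\end{equation}

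\begin{lemma}\label{lemK0}
Let $K_0(s)=\int_0^\infty v_t(1)^2e^{-sm_t}\,dt$. Then
\[
K_0(a+b)\;\le\;K(a,b)\;\le\;e^{a+b}K_0(a+b)\,.
\]
\end{lemma}
\begin{proof}
Put $\tilde G_a(t)=v_t(1)e^{-am_t}$. Averaging Lemma~\ref{lemprod} over the initial configuration gives
\begin{equation}\label{Gup}
G_a(t)\;\le\;e^a\,\tilde G_a(t)\qquad\text{and}\qquad S_a(t)\;\le\;e^{-am_t}\,.
\end{equation}
The first inequality proves the upper bound. The second, together with \eqref{reversal}, gives for $a>0$
\[
\int_0^tG_a\,ds\;=\;\frac{1-S_a(t)}a\;\ge\;\frac{1-e^{-am_t}}a\;=\;\int_0^t\tilde G_a\,ds\,,
\]
while $G_0=\tilde G_0$. Hence $\int_0^\infty fG_a\ge\int_0^\infty f\tilde G_a$ for every nonincreasing $f\ge0$. Applying this twice, $\int G_aG_b\ge\int\tilde G_aG_b\ge\int\tilde G_a\tilde G_b=K_0(a+b)$.
\end{proof}

\subsection{The race between the two sides}
Let $\Lambda_N=\T_N\setminus\{0\}$, a segment with endpoints $1$ and $-1\equiv N-1$, and let $\Lambda_\infty=\Z\setminus\{0\}$. We keep the symbols $\zeta$, $\Lref$, $\Dref$ for the dynamics along the bonds of $\Lambda_N$. Let $\ell^\pm_t=\int_0^t\zeta_s(\pm1)\,ds$. Let $\tau^\pm$ be the time at which $\ell^\pm$ exceeds $\mathbf e^\pm$, where $\mathbf e^+,\mathbf e^-$ are independent exponential variables of mean one, independent of $\zeta$. For $\xi\subset\Lambda_N$ define
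\begin{equation}\label{q}
q^\pm_N(\xi)\;=\;\PP_\xi[\tau^\pm<\tau^\mp]\;=\;\E_\xi\Big[\int_0^\infty\zeta_t(\pm1)\,e^{-\ell^+_t-\ell^-_t}\,dt\Big]\,.
\end{equation}
If $\xi\neq\varnothing$, then $q_N^++q_N^-=1$ by recurrence of a single particle. The main objects of the proof are
\[
\Phi^\pm_N(\xi)=\big(1-\xi(\pm1)\big)\,q_N^\mp\big(\xi\cup\{\pm1\}\big)\,,\quad \Phi_N=\Phi_N^+-\Phi_N^-\,,\quad\Psi_N=\Phi_N^++\Phi_N^-\,.
\]
Thus $\Phi^+_N$ is the probability that an attempt to leave the origin to the right is allowed and that the vacancy is then filled from the left. Denote by $\nu_{a,b}$ the product measure on $\Lambda_\infty$ with density $a$ on the negative sites and $b$ on the positive ones.

\begin{lemma}\label{lemmean}
For $(a,b)\ne(0,0)$,
\[
\nu_{a,b}(\Phi^+_\infty)=a(1-b)K(a,b)\,,\qquad\nu_{a,b}(\Phi^-_\infty)=b(1-a)K(a,b)\,.
\]
In particular $\nu_{a,b}(\Phi_\infty)=J(a,b)$ on $[0,1]^2$.
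\end{lemma}
\begin{proof}
Site $1$ is empty with probability $1-b$. After a particle is added there, $\tau^+$ and $\tau^-$ are independent and $\PP[\tau^+>t]=G_b(t)$. By \eqref{reversal}, $\tau^-$ has density $aG_a(t)$. This proves the first formula, and the second is symmetric. The case $a=b=0$ follows from $\Phi^\pm_\infty(\varnothing)=0$.
\end{proof}

Set $\Phi^{\pm,R}(\xi)=\Phi^\pm_\infty(\xi\cap[-R,R])$, $\Phi^R=\Phi^{+,R}-\Phi^{-,R}$ and $J^R(a,b)=\nu_{a,b}(\Phi^R)$. Note that $J^R$ is a polynomial.

\begin{lemma}\label{lemloc}
For $2R<N\le\infty$ we have $\sup_\xi|\Phi^\pm_N(\xi)-\Phi^{\pm,R}(\xi)|\lesssim R^{-1/2}$. Moreover, for each $\delta>0$ there are $c,C>0$ such that, under any product measure whose densities are at least $\delta$,
\begin{equation}\label{L2loc}
\|\Phi^\pm_N-\Phi^{\pm,R}\|_{L^2}\;\le\;Ce^{-c\sqrt R}\,.
\end{equation}
\end{lemma}
\begin{proof}
By symmetry it suffices to treat the sign $+$. Run the process on $\Lambda_N$ from $\xi\cup\{1\}$ and the process on $\Lambda_\infty$ from $\xi'=(\xi\cap[-R,R])\cup\{1\}$. Use the same $\mathbf e^\pm$ and the same exchange clocks on the bonds inside $[-R,R]$. Put $t=R/10$.

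A discrepancy can reach $\pm1$ by time $t$ only if the $R-1$ bonds between $\pm R$ and $\pm1$ ring in order. This has probability at most $2t^{R-1}/(R-1)!\lesssim e^{-cR}$. If it does not happen and $\tau^+\le t$ for the second process, both races have the same winner. By Lemma~\ref{lemprod},
\[
|\Phi^+_N(\xi)-\Phi^{+,R}(\xi)|\;\lesssim\;e^{-cR}+\prod_{x\in\xi',\,x\ge1}v_t(x)\,.
\]
By \eqref{v}, the product is at most $v_t(1)\lesssim R^{-1/2}$. Also by \eqref{v}, each particle of $\xi$ in $[1,c'\sqrt R]$ contributes a factor at most $1/2$, for a small constant $c'>0$. The second moment of the product is therefore at most $(1-\delta/2)^{\lfloor c'\sqrt R\rfloor}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propK}]
The coupling above shows that $\E_\xi[e^{-\ell_t}]$ is a uniform limit of local functions of $\xi$. So $G_a(t)$ is continuous in $a$. Since $m_t$ is of order $\sqrt t$ for $t\ge1$, finiteness and continuity of $K$ follow from \eqref{Gup} and dominated convergence. From $\ell_t\le t$ we get $G_a(t)\ge e^{-t}$, with equality for $t>0$ exactly when $a=1$. This gives the comparison with $1/2$.

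For fixed $c>0$ and $s\in(0,2]$, we have $\int_1^\infty t^{-1}e^{-cs\sqrt t}\,dt=2\log(1/s)+O(1)$. By \eqref{v}, then, $K_0(s)=\frac2\pi\log(1/s)+O(1)$, and Lemma~\ref{lemK0} yields \eqref{logK}.

By Lemmas~\ref{lemmean} and~\ref{lemloc}, $J$ is the uniform limit of the polynomials $J^R$, so it is continuous. Finally, adding a particle on one side of $\Lambda_\infty$ can only decrease the corresponding time $\tau^\pm$, and leaves the other unchanged. Hence $\Phi^+_\infty$ and $-\Phi^-_\infty$ are nondecreasing in the negative sites and nonincreasing in the positive ones. Lemma~\ref{lemmean} transfers this monotonicity to $J$.
\end{proof}

\section{Parity and the corrector}\label{s4}

In this section $N$ is finite, $\eta\in\{0,1\}^{\T_N}$, and $\xi$ is the restriction of $\eta$ to $\Lambda_N$. Let $h=q_N^+-q_N^-$. By \eqref{q} and the Feynman--Kac formula,
\begin{equation}\label{FK}
\Lref h+\xi(1)(1-h)-\xi(-1)(1+h)\;=\;0\,,
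\end{equation}
which holds trivially for $\xi=\varnothing$ as well. For $H:\Lambda_N\to\R$ put $[H]=H(1)-H(-1)$ and
\[
U_H(\eta)\;=\;\sum_{x\in\Lambda_N}H(x)\eta(x)+\frac{H(1)+H(-1)}2\,\eta(0)-\frac{[H]}2\,\big(1-\eta(0)\big)\,h(\xi)\,.
\]
The second term involves only the even part of $H$, and the third only its odd part. Write $\Gamma f=\LL f^2-2f\LL f$, define $\Gamma^{\rm ref}$ in the same way from $\Lref$, and set
\begin{align*}
B_H&=\sum_{x=1}^{N-2}\big(H(x+1)-H(x)\big)^2\big(\eta(x+1)-\eta(x)\big)^2\,,\qquad W=\big(1-\eta(0)\big)(1-h^2)\,,\\
\Theta&=\big(1-\eta(0)\big)\Big\{\Gamma^{\rm ref}h+\xi(1)(1-h)^2+\xi(-1)(1+h)^2\Big\}\\
&\qquad+4g\,\eta(0)\big\{(\Phi_N^+)^2+(\Phi_N^-)^2\big\}\,.
\end{align*}

\begin{proposition}\label{propcorr}
For every $g>0$ and every $H$,
\begin{gather}
\LL U_H\;=\;\sum_{x\in\Lambda_N}\Dref H(x)\,\eta(x)+g\,[H]\,\eta(0)\,\Phi_N\,,\label{LU}\\
\big|\Gamma U_H-B_H-\tfrac14[H]^2\Theta\big|\;\le\;|[H]|\,\big(1-\eta(0)\big)\sqrt{B_H\Theta}\,,\label{GU}\\
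\Theta\;=\;4g\,\eta(0)\Psi_N-\LL W\,,\qquad\Gamma W\;\le\;4\Theta\,.\label{Theta}
\end{gather}
\end{proposition}
In particular, an even test function does not feel the slow site at all.
\begin{proof}
An exchange inside $\Lambda_N$ changes $U_H$ by the increment of $\sum H(x)\eta(x)$, minus $\frac12[H](1-\eta(0))$ times the increment of $h$. The four jumps involving the origin change $U_H$ by $\frac12[H]$ times the following amounts:
\begin{align*}
0\to1:&\quad 1-h(\xi\cup\{1\})=2\Phi^+_N\,, & 1\to0:&\quad -(1-h(\xi))\,,\\
0\to-1:&\quad -1-h(\xi\cup\{-1\})=-2\Phi^-_N\,, & -1\to0:&\quad 1+h(\xi)\,.
\end{align*}
If $\eta(0)=0$, the terms of $\LL U_H$ that contain $[H]$ cancel by \eqref{FK}. If $\eta(0)=1$, they add up to $g[H]\Phi_N$. This is \eqref{LU}. Squaring the increments and bounding the cross terms by the Cauchy--Schwarz inequality gives \eqref{GU}.

If $\eta(0)=0$, then
\[
-\LL W\;=\;\Gamma^{\rm ref}h+2h\Lref h+\big(\xi(1)+\xi(-1)\big)(1-h^2)\,,
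\]
which equals $\Theta$ by \eqref{FK}. If $\eta(0)=1$, then $\LL W=4g\sum_\pm\Phi^\pm_N(1-\Phi^\pm_N)$, so that $\Theta+\LL W=4g\Psi_N$. Lastly, $|h|\le1$ implies that each increment of $W$ is in absolute value at most twice the corresponding coefficient of $\frac12[H]$ above. Hence $\Gamma W\le4\Theta$.
\end{proof}

\section{Hydrodynamic limit}\label{s5}

Here $N=n$. We begin with the equation, where parity is again useful.

\begin{lemma}\label{lemuniq}
Equation \eqref{pde} has at most one solution.
\end{lemma}
\begin{proof}
We may assume $\alpha>0$. Let $\rho,\tilde\rho$ be solutions. Put $w(t)=\rho(t,0)-\tilde\rho(t,0)$ and
\[
d(t)\;=\;J\big(\rho(t,1),\rho(t,0)\big)-J\big(\tilde\rho(t,1),\tilde\rho(t,0)\big)\,.
\]
The last integral in \eqref{duhamel} is odd under $u\mapsto1-u$. The two solutions therefore have the same even part, and $\rho(t,1)-\tilde\rho(t,1)=-w(t)$. The monotonicity of $J$ then gives $wd\le0$. On the other hand, \eqref{duhamel} shows that $w=4\alpha\sum_{j\text{ odd}}y_j$, where $y_j(t)=\int_0^te^{-\pi^2j^2(t-s)}d(s)\,ds$. The series converges uniformly and $d=y_j'+\pi^2j^2y_j$, so
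\[
0\;\ge\;\int_0^Tw\,d\;dt\;=\;4\alpha\sum_{j\text{ odd}}\Big\{\tfrac12y_j(T)^2+\pi^2j^2\int_0^Ty_j^2\,dt\Big\}\,.
\]
Hence $y_1=0$. This forces $d=0$, and so $\rho=\tilde\rho$.
\end{proof}

\subsection{The martingale decomposition}
Let $H\in C^3[0,1]$ and $H_n(x)=H(\frac{x-1}{n-2})$ for $1\le x\le n-1$. Then $[H_n]=H(0)-H(1)$ and $U_{H_n}(\eta_t)/n=\la\pi^n_t,H\ra+O(1/n)$. Define
\[
Q^n_t\;=\;ng\int_0^t\eta_s(0)\,\Phi_n(\eta_s)\,ds\,.
\]
Dynkin's formula, \eqref{LU} and a Taylor expansion give
\begin{equation}\label{dynkin}
\begin{split}
\la\pi^n_t,H\ra\;=\;&\la\pi^n_0,H\ra+\int_0^t\la\pi^n_s,H''\ra\,ds+\int_0^t\big\{H'(0)\eta_s(1)-H'(1)\eta_s(-1)\big\}\,ds\\
&+\big(H(0)-H(1)\big)\,Q^n_t+M^n_t+O(1/n)\,,
\end{split}
\end{equation}
where $M^n$ is a martingale with predictable quadratic variation $\int_0^t\Gamma U_{H_n}(\eta_s)\,ds$. Since $0\le W\le1$, \eqref{Theta} implies $\E\int_0^T\Theta(\eta_s)\,ds\le8gT+n^{-2}$. Moreover $B_{H_n}\lesssim1/n$. By \eqref{GU} and Doob's inequality,
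\begin{equation}\label{mart}
\E\Big[\sup_{t\le T}|M^n_t|^2\Big]\;\lesssim\;\frac1n+\big(H(0)-H(1)\big)^2g\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thmH} for $\alpha=\infty$}
Take $H(u)=\cos(2\pi ju)$ or $\sin(2\pi ju)$. Then $Q^n$ drops out of \eqref{dynkin}, and $M^n$ vanishes in the limit by \eqref{mart}. Apply Lemma~\ref{lement} to the transposition of $1$ and $-1$. In view of \eqref{across},
\[
\E\Big|\int_0^t\big(\eta_s(1)-\eta_s(-1)\big)\,ds\Big|\;\lesssim\;(ng)^{-1/2}\;\longrightarrow\;0\,.
\]
The integral is $1$-Lipschitz in $t$, so it vanishes uniformly on $[0,T]$ in probability. As $H''=-4\pi^2j^2H$, Gronwall's inequality proves the theorem for these $H$. They span a dense subspace of the continuous periodic functions. Other $H\in C[0,1]$ follow by approximation, because there is at most one particle per site.\qed

\subsection{Proof of Theorem~\ref{thmH} for $\alpha<\infty$}
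Let $\eta^{\pm,\eps}$ be the average of $\eta$ over the sites $\pm1,\ldots,\pm\lfloor\eps n\rfloor$.

\begin{lemma}\label{lemrep}
If $\alpha\in(0,\infty)$, then for every $t\le T$,
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\,\E\Big|\int_0^t\big\{\eta_s(0)\Phi_n(\eta_s)-J(\eta^{-,\eps}_s,\eta^{+,\eps}_s)\big\}\,ds\Big|\;=\;0\,.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lemloc}, replacing $\Phi_n$ and $J$ by $\Phi^R$ and $J^R$ costs $O(R^{-1/2})$. So it suffices to prove the statement for $\Phi^R$ and $J^R$, with $R$ fixed.

We first remove the factor $\eta_s(0)$. Entrances to the origin and exits from it alternate. Comparing their expected numbers,
\[
\E\int_0^t\big(1-\eta_s(0)\big)\big(\eta_s(1)+\eta_s(-1)\big)\,ds\;\le\;2gt+n^{-2}\;\longrightarrow\;0\,.
\]
By Lemma~\ref{lement} and \eqref{moving}, $\E\int_0^t(1-\eta_s(0))\eta_s(x)\,ds\to0$ for every fixed $x\ne0$. Since $\Phi^R(\varnothing)=0$, we have $|\Phi^R|\le\sum_{1\le|x|\le R}\eta(x)$. The term $(1-\eta_s(0))\Phi^R(\eta_s)$ is therefore negligible.

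Next let $k=\lfloor\eps n\rfloor$. Choose uniformly a sign-preserving injection $\iota$ from $\{1\le|x|\le R\}$ into $\{R<|x|\le R+k\}$. Let $\sigma$ be the product of the $2R$ disjoint transpositions $(x,\iota(x))$. By \eqref{moving} and the triangle inequality, Lemma~\ref{lement} applies with $A\lesssim R^2k$. Thus, for every $\iota$,
\[
\E\Big|\int_0^t\big(\Phi^R\circ\sigma-\Phi^R\big)(\eta_s)\,ds\Big|\;\lesssim\;R\sqrt\eps\,.
\]
The average of $\Phi^R\circ\sigma$ over $\iota$ is the mean of $\Phi^R$ when its arguments are sampled without replacement from the two blocks. Sampling with replacement changes this mean by $O(R^2/k)$, and gives $J^R$ evaluated at the two block averages. These averages differ from $\eta^{\pm,\eps}$ by at most $R/k$, which concludes the proof.
\end{proof}

The functions $Q^n$ are Lipschitz with constant $ng$, so their laws are tight in $C[0,T]$. Take $H(u)=\cos(j\pi u)$, for which $H'(0)=H'(1)=0$. By \eqref{duhamel}, for every Lipschitz $Q$ with $Q_0=0$,
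\begin{equation}\label{modes}
\la\rho^Q_t,H\ra\;=\;\la\gamma,H\ra-\pi^2j^2\int_0^t\la\rho^Q_s,H\ra\,ds+\big(H(0)-H(1)\big)Q_t\,.
\end{equation}
In particular, the left hand side depends continuously on $Q$ in the uniform norm. Comparing with \eqref{dynkin}, and using \eqref{mart} and Gronwall's inequality, we obtain $\sup_t|\la\pi^n_t,H\ra-\la\rho^{Q^n}_t,H\ra|\to0$ in probability.

The cosines span a dense subspace of $C[0,1]$. Hence, along any subsequence on which $Q^n$ converges in law to some $Q$, the pair $(\pi^n,Q^n)$ converges in law to $(\rho^Qdu,Q)$, uniformly in time. The exclusion rule gives $0\le\rho^Q\le1$.

If $\alpha=0$, then $Q=0$ and we are done. If $\alpha>0$, Lemma~\ref{lemrep} and the continuity of $J$ yield
\[
\lim_{\eps\to0}\E\Big|Q_t-\alpha\int_0^tJ\Big(\frac1\eps\int_{1-\eps}^1\rho^Q(s,u)\,du\,,\ \frac1\eps\int_0^\eps\rho^Q(s,u)\,du\Big)\,ds\Big|\;=\;0\,.
\]
Since $\rho^Q$ is continuous up to the boundary for positive times, it is almost surely a solution of \eqref{pde}. This proves existence. By Lemma~\ref{lemuniq} the limit is deterministic and independent of the subsequence, which proves the theorem.\qed

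\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{modes} with $j=1$, the function $\rho$ determines its current $Q$. Therefore $\kappa(\rho(t,1)-\rho(t,0))=\alpha J(\rho(t,1),\rho(t,0))$ for all $t>0$. Since $\gamma$ is continuous, \eqref{duhamel} shows that $\rho(t,\cdot)\to\gamma$ uniformly as $t\to0$. This identifies $\kappa$, and the remaining claims follow from Proposition~\ref{propK}.
\end{proof}

\section{Equilibrium fluctuations}\label{s6}

We first reduce to finite volume. Let $N=2n^3+1$. Couple the stationary processes on $\Z$ and on $\T_N=\{-n^3,\ldots,n^3\}$ through the same initial variables and the same clocks. All rates are $O(n^2)$, so with probability tending to one the processes agree on $[-n^2,n^2]$ up to time $T$. Test functions decay rapidly, hence for each $H$ the two fields differ by $o(1)$ in probability, uniformly in time. From now on we work on $\T_N$.

Write $\bar\eta(x)=\eta(x)-p$, denote by $\|\cdot\|$ the norm of $L^2(\nu_p)$, and define the seminorm
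\[
\tn V^2\;=\;\E\Big[\sup_{t\le T}\Big|\sqrt n\int_0^tV(\eta_s)\,ds\Big|^2\Big]\,.
\]
By stationarity, $\tn V\le T\sqrt n\,\|V\|$. If $\psi$ depends on neither $\eta(x)$ nor $\eta(y)$, where $x,y\ne0$, then
\[
\big\la(\eta(x)-\eta(y))\psi,f\big\ra_{\nu_p}\;=\;\tfrac12\big\la(\eta(x)-\eta(y))\psi,f-f^{x,y}\big\ra_{\nu_p}\,,
\]
with $f^{x,y}(\eta)=f(\eta^{x,y})$. So \eqref{moving}, \eqref{across} and \eqref{KV} give, for $x,y$ of the same sign,
\begin{equation}\label{swap}
\tn{(\eta(x)-\eta(y))\psi}\;\lesssim\;\sqrt{\frac{|x-y|}n}\,\|\psi\|\,,\qquad\tn{\eta(1)-\eta(-1)}\;\lesssim\;\frac1{\sqrt{ng}}\,.
\end{equation}

\subsection{A Boltzmann--Gibbs principle at the slow site}
The proof below replaces occupation variables by block averages one at a time, a device used in \cite{GJS}.

\begin{proposition}\label{propBG}
We have $\tn{\bar\eta(\pm1)}\lesssim1$, $\tn{\Psi_N-\nu_p(\Psi_N)}\lesssim1$, and
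\[
\lim_{n\to\infty}\tn{\Phi_N-K(p,p)\big(\eta(-1)-\eta(1)\big)}\;=\;0\,.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} We claim that if $\varphi$ has mean zero and depends only on the sites $1\le|x|\le R$, with $R\le n$, then
\begin{equation}\label{step1}
\tn\varphi\;\lesssim\;\sqrt R\,\|\varphi\|\,.
\end{equation}
Order these sites and decompose $\varphi$ into martingale differences, $\varphi=\sum_x\bar\eta(x)\psi_x$. Here $\psi_x$ depends only on the sites preceding $x$, and $\chi\sum_x\|\psi_x\|^2=\|\varphi\|^2$. By \eqref{swap}, replacing $\bar\eta(x)$ by its average over $\sgn(x)\{n+1,\ldots,2n\}$ costs $O(\|\psi_x\|)$. By independence, the resulting function has $L^2$-norm $O(n^{-1/2}\|\psi_x\|)$. Hence $\tn{\bar\eta(x)\psi_x}\lesssim\|\psi_x\|$, and the Cauchy--Schwarz inequality gives \eqref{step1}. This already proves the first assertion.\smallskip

\textbf{Step 2.} Fix $R$. Telescope $\Phi^\pm_N-\Phi^{\pm,R}$ along the radii $2^jR\le n$. Use \eqref{step1} and \eqref{L2loc} for each centred increment, and the stationarity bound for the remainder. We get
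\begin{equation}\label{step2}
\tn{\Phi^\pm_N-\Phi^{\pm,R}-\nu_p(\Phi^\pm_N-\Phi^{\pm,R})}\;\lesssim\;\sum_{j\ge0}\sqrt{2^jR}\,e^{-c\sqrt{2^jR}}+\sqrt n\,e^{-c\sqrt{n/2}}\,.
\end{equation}
Taking $R=1$ and using \eqref{step1} once more proves the second assertion. By reflection symmetry, $\Phi_N$ and $\Phi^R$ have mean zero. So \eqref{step2} also shows that $\limsup_n\tn{\Phi_N-\Phi^R}\to0$ as $R\to\infty$.\smallskip

\textbf{Step 3.} For fixed $R$, expand $\Phi^R$ in the monomials $\prod_{x\in A}\bar\eta(x)$. Suppose that $A$ contains two sites $x\ne y$, and put $k=\lfloor n^{3/4}\rfloor$. Replace $\bar\eta(x)$ by its average over $\sgn(x)\{k+1,\ldots,2k\}$, and then $\bar\eta(y)$ by its average over $\sgn(y)\{2k+1,\ldots,3k\}$. By \eqref{swap} this costs $O(\sqrt{k/n})$. What remains has $L^2$-norm $O(1/k)$, hence seminorm $O(\sqrt n/k)$. All monomials of degree at least two are thus negligible.

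In degree one, \eqref{swap} allows us to replace $\bar\eta(x)$ by $\bar\eta(\sgn x)$. The coefficients on the negative and on the positive sites add up to $\p_aJ^R(p,p)$ and $\p_bJ^R(p,p)$, respectively. Therefore
\[
\lim_{n\to\infty}\tn{\Phi^R-\p_aJ^R(p,p)\,\bar\eta(-1)-\p_bJ^R(p,p)\,\bar\eta(1)}\;=\;0\,.
\]

\textbf{Step 4.} If $\varphi$ depends only on the sites $1\le|x|\le R$, then
\[
\p_b\,\nu_{a,b}(\varphi)\;=\;\frac1{b(1-b)}\,\nu_{a,b}\Big(\varphi\sum_{x=1}^R(\eta(x)-b)\Big)\,,
\]
and similarly for $\p_a$. By \eqref{L2loc}, $|\nabla(J^{R+1}-J^R)|\lesssim\sqrt R\,e^{-c\sqrt R}$ uniformly near $(p,p)$. Consequently $\nabla J^R(p,p)\to\nabla J(p,p)$. Since $K$ is continuous at $(p,p)$, \eqref{K} gives $\nabla J(p,p)=K(p,p)\,(1,-1)$. Letting $n\to\infty$ and then $R\to\infty$ in Steps 2 and 3 finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thmF}}
Fix $H\in\cS_\kappa$. For $1\le x\le n^3$ let $H_n(\pm x)=H(\pm\frac{x-1}n)$, with the understanding that $H_n(\pm1)=H(0^\pm)$. Then $[H_n]=[H]$. Since $\sum_x\Dref H_n(x)=0$, we may centre the occupation variables in \eqref{LU}. Dynkin's formula for $U_{H_n}/\sqrt n$ and a Taylor expansion give
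\begin{equation}\label{dynkinF}
\Y^n_t(H)=\Y^n_0(H)+\int_0^t\Y^n_s(H'')\,ds+\sqrt n\int_0^tV_n(\eta_s)\,ds+\mathcal M^n_t+O(n^{-1/2})\,,
\end{equation}
where
\[
V_n\;=\;H'(0^+)\,\bar\eta(1)-H'(0^-)\,\bar\eta(-1)+ng\,[H]\,\eta(0)\,\Phi_N\,.
\]
The martingale $\mathcal M^n$ has jumps of size $O(n^{-1/2})$ and predictable quadratic variation $n\int_0^t\Gamma U_{H_n}(\eta_s)\,ds$.\medskip

\noindent\textbf{The boundary term.} If $\alpha=\infty$, then $V_n=H'(0)(\eta(1)-\eta(-1))$, and $\tn{V_n}\to0$ by \eqref{swap}. If $\alpha<\infty$, then \eqref{bc} gives
\[
V_n\;=\;[H]\big\{\kappa\big(\eta(1)-\eta(-1)\big)+ng\,\Phi_N\big\}-ng\,[H]\,\big(1-\eta(0)\big)\Phi_N\,.
\]
The expression in braces tends to zero in $\tn\cdot$ by Proposition~\ref{propBG}, precisely because $ngK(p,p)\to\kappa$. The contribution of the last term to \eqref{dynkinF} has a supremum whose mean is $O(\sqrt n\,g)$, since $\nu_p(\eta(0)=0)\lesssim g$. In both cases the integral of $V_n$ in \eqref{dynkinF} vanishes in probability, uniformly in $t$.\medskip

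\noindent\textbf{The martingale.} Under $\nu_p$, the variable $nB_{H_n}$ converges in $L^2$ to $2\chi\int(H')^2du$. If $\alpha=\infty$, then $[H]=0$ and there are no other terms in \eqref{GU}. Suppose that $\alpha<\infty$. By \eqref{Theta}, $\nu_p(\Theta)\le8g$. Since $B_{H_n}\lesssim1/n$, the right hand side of \eqref{GU}, multiplied by $n$, has mean at most of order $n\sqrt{g/n}\,\sqrt g=\sqrt n\,g\to0$. Again by \eqref{Theta},
\[
\frac n4\int_0^t\Theta(\eta_s)\,ds\;=\;ng\int_0^t\eta_s(0)\Psi_N(\eta_s)\,ds-\frac1{4n}\big\{W(\eta_t)-W(\eta_0)-M^W_t\big\}\,,
\]
where $M^W$ is the Dynkin martingale of $W$. Its second moment is $n^2t\,\nu_p(\Gamma W)\le32n^2gt$, so the last term vanishes. Lemmas~\ref{lemmean} and~\ref{lemloc} give $\nu_p(\Psi_N)\to2\chi K(p,p)$. By Proposition~\ref{propBG}, the first term on the right then converges to $2\chi\kappa t$.

Thus, for every $\alpha$, the predictable quadratic variation of $\mathcal M^n$ converges in probability to $2\chi t\,\mathcal E_\kappa(H)$, and its mean is bounded. As the jumps vanish uniformly, the martingale central limit theorem \cite[Theorem 7.1.4]{EK} shows that $\mathcal M^n$ converges to a Brownian motion with this variance.\medskip

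\noindent\textbf{Conclusion.} The field $\Y^n_0$ converges to white noise of variance $\chi$. By stationarity, $\E|\int_s^t\Y^n_r(H'')\,dr|^2\lesssim|t-s|^2$. Hence, by \eqref{dynkinF}, $\Y^n(H)$ is tight and its limit points are continuous. On a nuclear Fr\'echet space, tightness for each test function implies tightness of the field, by Mitoma's theorem \cite{Mitoma}. The martingales $\mathcal M^n$ are bounded in $L^2$, so the martingale property passes to the limit. Every limit point therefore solves the martingale problem \eqref{MP}, and Lemma~\ref{lemOU} concludes the proof.\qed

\appendix
\section{Auxiliary tools}\label{appA}

The estimates in this appendix are standard. We work on $\T_N$, with norms taken in $L^2(\nu_p)$, and write $\Dir(f)=\la f,-\LL f\ra_{\nu_p}$.

\begin{lemma}
For $1\le x<y\le N-1$ and every $f$,
\begin{align}
\|f^{x,y}-f\|^2&\;\le\;8\,(y-x)\,\Dir(f)\,,\label{moving}\\
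\|f^{1,-1}-f\|^2&\;\le\;4\max\{1,g^{-1}\}\,\Dir(f)\;\lesssim\;g^{-1}\Dir(f)\,.\label{across}
\end{align}
\end{lemma}
\begin{proof}
The transposition of $x$ and $y$ is a product of adjacent ones in which each intermediate bond appears at most twice. These preserve $\nu_p$, and $\sum_{z=1}^{N-2}\|f^{z,z+1}-f\|^2\le2\Dir(f)$. This gives \eqref{moving}.

For \eqref{across}, write $\Dir(f)$ as a sum over the edges of the configuration graph, the conductance of an edge being the measure of an endpoint times the jump rate. On the sites $(-1,0,1)$ use the paths $001\to010\to100$ and $011\to101\to110$. If $\eta$ is the starting configuration, both edges have conductance $\nu_p(\eta)$ in the first case and $g\nu_p(\eta)$ in the second. Different paths share no edge, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{lemma}\label{lement}
Let $N=n$, $p=1/2$ and $\alpha>0$. Let $\sigma$ be an involution of $\Lambda_n$, acting on configurations, such that $\|f\circ\sigma-f\|^2\le A\,\Dir(f)$ for all $f$. Then, for any initial law, any $|\varphi|\le1$ and any $t\le T$,
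\[
\E\Big|\int_0^t(\varphi\circ\sigma-\varphi)(\eta_s)\,ds\Big|\;\lesssim\;\sqrt{A/n}\,.
\]
\end{lemma}
\begin{proof}
Put $V=\varphi\circ\sigma-\varphi$. If $\|f\|=1$, then $|\la V,f^2\ra|=|\la\varphi,f^2\circ\sigma-f^2\ra|\le2\sqrt{A\Dir(f)}$. The Feynman--Kac bound \cite[Appendix 1, Lemma 7.2]{kl} gives, for $\lambda\in\R$,
\[
\log\E_{\nu_p}\Big[e^{\lambda\int_0^tV(\eta_s)ds}\Big]\;\le\;t\sup_{\|f\|=1}\big\{\lambda\la V,f^2\ra-n^2\Dir(f)\big\}\;\le\;\frac{t\lambda^2A}{n^2}\,.
\]
Since $1/n\lesssim g\lesssim1$, every initial law has entropy $O(n)$ with respect to $\nu_p$. By the entropy inequality and $e^{|z|}\le e^z+e^{-z}$, the expectation in the statement is $O(n/\lambda+\lambda A/n^2)$ for every $\lambda>0$. Choose $\lambda=n^{3/2}A^{-1/2}$.
\end{proof}

We also use the Kipnis--Varadhan inequality \cite[Lemma 2.4]{KLO}. If $\la V,f\ra_{\nu_p}^2\le A\,\Dir(f)$ for all $f$, then the stationary process with generator $n^2\LL$ satisfies
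\begin{equation}\label{KV}
\E\Big[\sup_{t\le T}\Big|\int_0^tV(\eta_s)\,ds\Big|^2\Big]\;\le\;\frac{24\,TA}{n^2}\,.
\end{equation}

\begin{lemma}\label{lemOU}
For each $\kappa\in[0,\infty]$, $\cS_\kappa$ is a nuclear Fr\'echet space, and the martingale problem \eqref{MP} with the given initial law has at most one solution in law.
\end{lemma}
\begin{proof}
For $\kappa<\infty$ we use the parity transformation of \cite{EFS,fgn2}. Let $\Xi H$ be the function whose even part is $H_{\rm even}$ and whose odd part equals $H_{\rm odd}'-2\kappa H_{\rm odd}$ on $(0,\infty)$. Conditions \eqref{bc} say exactly that $\Xi H$ is smooth at the origin. The map $\Xi:\cS_\kappa\to\cS_\infty$ commutes with the second derivative. It is an isomorphism, since
\[
H_{\rm odd}(u)\;=\;-\int_u^\infty e^{-2\kappa(z-u)}(\Xi H)_{\rm odd}(z)\,dz\,,\qquad u>0\,.
\]
For $\kappa=\infty$ let $\Xi$ be the identity. In all cases $\cS_\kappa$ is nuclear, and $T_t=\Xi^{-1}e^{t\p_u^2}\Xi$ is a differentiable semigroup on it, generated by $H\mapsto H''$.

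The argument of Holley and Stroock \cite{HS} now applies. The process $s\mapsto\Y_s(T_{t-s}H)$ is a continuous martingale with deterministic quadratic variation. So, given the past up to time $s$, the variable $\Y_t(H)$ is Gaussian with mean $\Y_s(T_{t-s}H)$ and variance $2\chi\int_0^{t-s}\mathcal E_\kappa(T_rH)\,dr$. This determines the finite-dimensional distributions.
\end{proof}

\begin{thebibliography}{10}

\bibitem{DPTV}
A.~De Masi, E.~Presutti, D.~Tsagkarogiannis, and M.~E. Vares.
\newblock Current reservoirs in the simple exclusion process.
\newblock {\em J. Stat. Phys.}, 144:1151--1170, 2011.

\bibitem{EFS}
D.~Erhard, T.~Franco, and D.~S. da~Silva.
\newblock The slow bond random walk and the snapping out {B}rownian motion.
\newblock {\em Ann. Appl. Probab.}, 31(1):99--127, 2021.

\bibitem{EGN}
C.~Erignoux, P.~Gon\c{c}alves, and G.~Nahum.
\newblock Hydrodynamics for {SSEP} with non-reversible slow boundary dynamics: {P}art {I}, the critical regime and beyond.
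\newblock {\em J. Stat. Phys.}, 181(4):1433--1469, 2020.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov Processes: Characterization and Convergence}.
\newblock Wiley, 1986.

\bibitem{FFG}
M.~Franco, T.~Franco, and P.~Gon\c{c}alves.
\newblock Finite reservoirs lead to {W}entzell boundary conditions for independent random walks and exclusion processes.
\newblock arXiv:2604.02579, 2026.

\bibitem{fgn1}
T.~Franco, P.~Gon\c{c}alves, and A.~Neumann.
\newblock Hydrodynamical behavior of symmetric exclusion with slow bonds.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 49(2):402--427, 2013.

\bibitem{fgn2}
T.~Franco, P.~Gon\c{c}alves, and A.~Neumann.
\newblock Phase transition in equilibrium fluctuations of symmetric slowed exclusion.
\newblock {\em Stochastic Process. Appl.}, 123(12):4156--4185, 2013. See also the corrigendum in the same journal.

\bibitem{FGS}
T.~Franco, P.~Gon\c{c}alves, and G.~M. Sch\"utz.
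\newblock Scaling limits for the exclusion process with a slow site.
\newblock {\em Stochastic Process. Appl.}, 126(3):800--831, 2016. arXiv:1405.5081.

\bibitem{GJS}
P.~Gon\c{c}alves, M.~Jara, and M.~Simon.
\newblock Second order {B}oltzmann--{G}ibbs principle for polynomial functions and applications.
\newblock {\em J. Stat. Phys.}, 166:90--113, 2017.

\bibitem{GMMSB}
A.~Grabsch, H.~Moriya, K.~Mallick, T.~Sasamoto, and O.~B\'enichou.
\newblock Semi-infinite simple exclusion process: from current fluctuations to target survival.
\newblock arXiv:2404.18481, 2024.

\bibitem{HS}
R.~A. Holley and D.~W. Stroock.
\newblock Generalized {O}rnstein--{U}hlenbeck processes and infinite particle branching {B}rownian motions.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 14(3):741--788, 1978.

\bibitem{kl}
C.~Kipnis and C.~Landim.
\newblock {\em Scaling Limits of Interacting Particle Systems}.
\newblock Springer, 1999.

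\bibitem{KLO}
T.~Komorowski, C.~Landim, and S.~Olla.
\newblock {\em Fluctuations in Markov Processes}.
\newblock Springer, 2012.

\bibitem{Lejay}
A.~Lejay.
\newblock The snapping out {B}rownian motion.
\newblock {\em Ann. Appl. Probab.}, 26(3):1727--1742, 2016.

\bibitem{Liggett}
T.~M. Liggett.
\newblock {\em Interacting Particle Systems}.
\newblock Springer, 1985.

\bibitem{MVK}
B.~Meerson, A.~Vilenkin, and P.~L. Krapivsky.
\newblock Survival of a static target in a gas of diffusing particles with exclusion.
\newblock arXiv:1406.3502, 2014.

\bibitem{Mitoma}
I.~Mitoma.
\newblock Tightness of probabilities on $C([0,1];\mathscr S')$ and $D([0,1];\mathscr S')$.
\newblock {\em Ann. Probab.}, 11(4):989--999, 1983.

\end{thebibliography}

\end{document}
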